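\documentclass[a4paper,11pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\crimp}{Crimp}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fc}{\mathfrak{c}}

\title{Explicit charts for the moduli space of crimpings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dai, Halpern-Leistner, Sun, Tang and Veliz used Artin's criteria to show that the corank $d$ crimpings of a flat, separated, finitely presented morphism $X\to S$ form a separated algebraic space of finite presentation over $S$, proper if $X\to S$ is proper. We give a short direct proof in the same generality. For affine $X$ we write down equations for a finite affine open cover of the moduli space, and in general an \'etale cover of $X$ turns these charts into an \'etale atlas. The proof needs no deformation theory, algebraization or Hilbert schemes.
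\end{abstract}

\tableofcontents

\section{Introduction}

One can show that a moduli functor is an algebraic space either by exhibiting charts, or by studying its deformations and letting Artin's theorem produce them. When the objects are concentrated at finitely many points of a space $X$, the first method is often the easier one: the problem is linear algebra for affine $X$, and it only sees an \'etale neighborhood of the points in question. Hilbert spaces of points can be built in this way \cite{GLS,Rydh}. This note does the same for the space of crimpings.

A crimping of corank $d$ is a finite morphism $f:X\to Y$ that makes $\cO_Y$ a subsheaf of colength $d$ in $f_*\cO_X$. The basic example is the normalization of a variety with finitely many non-normal points. Dai, Halpern-Leistner, Sun, Tang and Veliz introduced the moduli functor $\crimp^d_S(X)$ of these objects, and their main theorem \cite[Theorem 2.3]{DHSTV}, restated as Theorem~\ref{T:main} below, asserts that it is representable, and proper when $X$ is proper.

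The subject goes back to Ishii \cite{Ishii}, who realized the subalgebras of fixed colength in an Artinian local algebra as a closed subscheme of a Grassmannian, called a territory. Bozlee, Guevara and Smyth \cite{BGS} treat finite locally free algebras over a base, and Bozlee \cite{Bozlee} uses territories to describe the crimpings that take place inside a fixed finite subscheme. To let that subscheme move, \cite{DHSTV} verifies Artin's criteria in the form given by Hall \cite{Hall}. This takes separate proofs of limit preservation, homogeneity and effectivity, a deformation and obstruction theory built on the cotangent complex, and a coherence theorem for Ext functors. Quasi-compactness and properness are then deduced from an auxiliary space lying over a Hilbert space of points.

We replace all of these steps with two observations. First, the Grassmannian equations for subalgebras of corank $d$ make sense in any finitely generated algebra. They involve infinitely many coordinates, but division by monic polynomials in the conductor shows that finitely many suffice (Proposition~\ref{P:affine}). Second, although the conductor does not commute with base change, its underlying closed set does, and this is all that an \'etale morphism $U\to X$ can detect. Lifting a crimping from $X$ to $U$ therefore amounts to lifting a single finite scheme, and this gives an atlas (Proposition~\ref{P:atlas}). Properness follows by taking a closure over a discrete valuation ring. Apart from standard foundations, the only input is the existence of pinchings (Theorem~\ref{T:ferrand}), which \cite{DHSTV} also uses. It enters only at the end, to produce the target $Y$.

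\subsection*{Note on sources}

The plan of the proof is modeled on the construction of Hilbert schemes of points by Gustavsen, Laksov and Skjelnes \cite{GLS} in the affine case, and by Rydh \cite{Rydh} for algebraic spaces. Four ingredients come from \cite{DHSTV}: the description of a crimping through its conductor, the bound $d^2+d$, the argument for the diagonal, and the treatment of the pushout using flatness of the cokernel and the Artin--Tate lemma. Our use of \'etale neighborhoods is also related to the Nisnevich locality observed in \cite[Lemma 2.6]{DHSTV}. Whatever we need of this is proved below, and no result of that paper is assumed.

\section{Constructing the space of crimpings}

Throughout, $X$ and $Y$ may be algebraic spaces, and $d\geq 0$ is fixed.

\begin{defn}[{\cite[Definitions 2.1 and 2.2]{DHSTV}}]
Let $X\to S$ be of finite presentation and let $T$ be an $S$-scheme. A \emph{family of crimpings} of $X$ of corank $d$ over $T$ is a finite $T$-morphism $f:X_T\to Y$ such that
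\begin{enumerate}
\item $Y$ is of finite presentation over $T$;
\item $\cO_Y\to f_*\cO_{X_T}$ is injective;
\item the cokernel has support finite over $T$, and its direct image on $T$ is locally free of rank $d$.
\end{enumerate}
The family is \emph{flat} if $X_T$ is flat over $T$. We write $\crimp^d_S(X)(T)$ for the set of flat families, up to isomorphism of $Y$ under $X_T$ and over $T$.
\end{defn}

\begin{thm}\label{T:main}
Let $S$ be a quasi-compact algebraic space, and let $X\to S$ be flat, separated and of finite presentation. Then $\crimp^d_S(X)$ is an algebraic space, separated and of finite presentation over $S$. It is proper over $S$ whenever $X$ is.
\end{thm}

The theorem will be reduced to the following setting, which is in force until its proof at the end of \S\ref{SS:main}. The base $S=\Spec\Lambda$ is Noetherian and affine, and $X\to S$ is separated and of finite type, but not necessarily flat. Functors are defined on all affine $S$-schemes $T=\Spec R$.

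\subsection{Subalgebras of finite corank}

Let $A$ be an $R$-algebra. An $R$-subalgebra $B\subset A$ has \emph{corank $d$} if $Q:=A/B$ is a locally free $R$-module of rank $d$. In that case $B$ is a direct summand of the $R$-module $A$, so $B_{R'}\subset A_{R'}$ is a subalgebra of corank $d$ for every $R\to R'$. The \emph{conductor} $\fc:=\Ann_B(Q)$ is the largest ideal of $A$ contained in $B$.

\begin{lem}\label{L:conductor}
Let $A$ be a finitely generated $R$-algebra, and let $B\subset A$ have corank $d$.
\begin{enumerate}
\item The algebra $A/\fc$ is finite over $R$. If $R$ is a field, its dimension is at most $d^2+d$.
\item The conductor of $B_{R'}$ has the same radical as $\fc A_{R'}$, and equals $\fc A_{R'}$ if $R\to R'$ is flat.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The algebra $B/\fc$ embeds in $\End_R(Q)$. Over a field, this gives the bound. In general it shows, by Cayley--Hamilton, that $B/\fc$ is integral over $R$. As $A$ is finite over $B$, the finitely generated algebra $A/\fc$ is integral over $R$, hence finite.

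(2) The $B$-module $Q$ is finite, so its support commutes with every base change and its annihilator commutes with flat base change \cite[Tags 0BUR, 07T8]{Stacks}.
\end{proof}

\begin{prop}\label{P:affine}
Let $A$ be a $\Lambda$-algebra generated by $x_1,\dots,x_n$. The functor
\[
\Sub_A(R):=\{\text{subalgebras of } A_R \text{ of corank } d\}
\]
is a scheme of finite type over $S$.
\end{prop}

\begin{proof}
The functor is a Zariski sheaf. For $e=(e_1,\dots,e_d)\in A^d$, let $G_e$ be the open subfunctor on which $e$ maps to a basis of $Q$. Over a field $k$, the span in $A_k/\fc$ of the monomials of degree $\leq m$ grows strictly with $m$ until it is everything. By Lemma~\ref{L:conductor}, the monomials of degree $<d^2+d$ therefore span $A_k/\fc$, and hence $Q$. So finitely many $G_e$ cover $\Sub_A$, and it suffices to show that each is an affine scheme of finite type.

An $R$-point of $G_e$ is the same as a $\Lambda$-linear map $q=(q_1,\dots,q_d):A\to R^d$ with $q_i(e_j)=\delta_{ij}$, such that the kernel of its $R$-linear extension $A_R\to R^d$ is a subalgebra. This kernel is spanned by the elements $a-\sum_i q_i(a)e_i$ with $a\in A$. It is thus a subalgebra if and only if $q(1)=0$ and
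\begin{equation}
q(ab)-\sum_i q_i(a)\,q(e_ib)-\sum_j q_j(b)\,q(ae_j)+\sum_{i,j}q_i(a)q_j(b)\,q(e_ie_j)=0
\end{equation}
for all $a,b\in A$. All of these conditions are polynomial in the coordinates $q_i(a)$, so $G_e$ is a closed subscheme of $\Spec\Sym_\Lambda(A^{\oplus d})$.

Now let $R$ be the coordinate ring of $G_e$ and let $q$ be the universal point. The $\Lambda$-algebra $R$ is generated by the elements $q_i(x^\beta)$, where $x^\beta$ runs over all monomials. By Lemma~\ref{L:conductor}, there are monic polynomials $p_1,\dots,p_n\in R[t]$ with $p_l(x_l)\in\fc$. Let $R_0\subset R$ be the $\Lambda$-subalgebra generated by their coefficients and by the finitely many $q_i(x^\alpha)$ with $\alpha_l<\deg p_l$ for all $l$. Division by $p_1,\dots,p_n$ shows that every $x^\beta$ is congruent, modulo the ideal $\fc$, to an $R_0$-linear combination of these $x^\alpha$. Since $q$ kills $\fc$, we get $q_i(x^\beta)\in R_0$. Hence $R=R_0$ is finitely generated.
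\end{proof}

\subsection{The functor of pinching data}

\begin{defn}
A \emph{pinching datum} on $X$ over $T$ is a pair $(Z,B)$, where $Z\subset X_T$ is a closed subspace that is finite over $T$, and $B\subset\cO(Z)$ is a subalgebra of corank $d$. It is \emph{minimal} if the conductor of $B$ is zero, and \emph{tight} if the conductor consists of nilpotent elements. A datum $(Z,B)$ \emph{enlarges} $(Z_0,B_0)$ if $Z_0\subset Z$ and $B$ is the preimage of $B_0$.
\end{defn}

We do not ask $Z$ to be flat or finitely presented over $T$. The data that $(Z,B)$ enlarges are the pairs $(V(I),B/I)$, where $I\subset\fc$ is an ideal of $\cO(Z)$, and such a pair has conductor $\fc/I$. So every datum enlarges exactly one minimal datum. We call two data \emph{equivalent} if they enlarge the same minimal one, and we write $P_X(T)$ for the set of equivalence classes $[Z,B]$. Base change preserves enlargements, so $P_X$ is a functor.

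By Lemma~\ref{L:conductor}(2), minimal data stay minimal under flat base change, and \emph{tight data stay tight under every base change}. By Lemma~\ref{L:conductor}(1), if $X=\Spec A$ then $P_X\cong\Sub_A$: a datum goes to the preimage of $B$ in $A_R$, and a subalgebra $B\subset A_R$ goes to $[V(\fc),B/\fc]$.

\begin{lem}[Diagonal]\label{L:diagonal}
The functor $P_X$ is an \'etale sheaf, and its diagonal over $S$ is representable by closed immersions.
\end{lem}

\begin{proof}
Represent each class by its minimal datum. Closed subspaces and subalgebras satisfy \'etale descent, and finiteness, corank and minimality are \'etale local on $T$. So $P_X$ is a sheaf.

The scheme-theoretic union of two closed subspaces of $X_T$ that are finite over $T$ is proper and quasi-finite, hence finite. Any two classes can therefore be written as $[Z,B_1]$ and $[Z,B_2]$ with the same $Z$. Data with the same $Z$ are equivalent only if they are equal. So the two classes agree over $T'\to T$ exactly when the maps $B_1\to\cO(Z)/B_2$ and $B_2\to\cO(Z)/B_1$ vanish over $T'$. Since the targets are finite locally free, this condition defines a closed subscheme of $T$.
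\end{proof}

\subsection{The \'etale atlas}

\begin{prop}\label{P:atlas}
Let $U\to X$ be \'etale, with $U$ affine. There are an open subscheme $V\subset P_U$ and a representable \'etale morphism $\pi:V\to P_X$, which is surjective if $U\to X$ is surjective.
\end{prop}

\begin{proof}
\emph{Definition of $V$ and $\pi$.} Let $(Z,B)$ be a tight datum on $U$ over $T$. The morphism $Z\to X_T$ is unramified, and it is finite because $X$ is separated. The complement of the diagonal in $Z\times_{X_T}Z$ is therefore closed, and has closed image $D\subset T$. A finite monomorphism is a closed immersion, so $Z\to X_T$ is a closed immersion if and only if $D=\emptyset$.

The set $D$ is the locus over which $Z\to X_T$ fails to be injective on geometric points. Its formation commutes with base change. It depends only on the closed set $|Z|$, which is the same for all tight representatives of a class. Since tightness survives base change, the classes with $D=\emptyset$ form an open subscheme $V\subset P_U$. A tight representative of such a class is also a datum on $X$. This is compatible with base change and with passing to the minimal datum, so it defines $\pi:V\to P_X$.

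\smallskip
\emph{The fibers of $\pi$.} Let $(Z,B)$ now be a tight datum on $X$ over $T$. An $X$-morphism $Z\to U$ induces a closed immersion $Z\to U_T$, because $U_T\to X_T$ is separated, and so makes $(Z,B)$ a tight datum on $U$. We obtain a map, compatible with base change,
\begin{equation}\label{E:fiber}
\Hom_X(Z,U)\longrightarrow\{v\in V(T)\mid \pi(v)=[Z,B]\}.
\end{equation}
We claim that it is bijective. Suppose first that $(Z,B)$ is minimal. The minimal representative of any $v$ on the right is also minimal as a datum on $X$, so it maps isomorphically onto $(Z,B)$. The inverse isomorphism gives the unique preimage of $v$. In general, the minimal datum $(Z_0,B_0)$ is cut out in $Z$ by an ideal of nilpotents. Topological invariance of the \'etale site \cite[Tag 04DZ]{Stacks}, applied to sections of $U\times_XZ\to Z$, gives $\Hom_X(Z,U)=\Hom_X(Z_0,U)$. This reduces the claim to the minimal case.

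\smallskip
\emph{\'Etaleness and surjectivity.} Let $E:=V\times_{P_X}T$ be the fiber over $[Z,B]$. It is a scheme by Lemma~\ref{L:diagonal}. Every base change of $(Z,B)$ is tight, so \eqref{E:fiber} gives
\[
E(T')=\Hom_X(Z_{T'},U)
\]
for all affine $T$-schemes $T'$. The functor $T'\mapsto Z_{T'}$ preserves affineness, square-zero thickenings and cofiltered limits. As $U\to X$ is formally \'etale and locally of finite presentation, so is $E\to T$. Thus $\pi$ is \'etale. Finally, if $T'$ is the spectrum of an algebraically closed field, then $Z_{T'}$ is a finite disjoint union of strictly henselian local schemes. It lifts to $U$ if $U\to X$ is surjective.
\end{proof}

\begin{prop}\label{P:space}
The functor $P_X$ is an algebraic space, separated and of finite type over $S$. If $X$ is proper over $S$, so is $P_X$.
\end{prop}

\begin{proof}
Choose an \'etale surjection $U\to X$ with $U$ affine. The scheme $V$ of Proposition~\ref{P:atlas} is of finite type over $S$ by Proposition~\ref{P:affine}, and it is an \'etale atlas for $P_X$. Together with Lemma~\ref{L:diagonal}, this proves the first assertion.

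For the second we check the existence part of the valuative criterion. Since $S$ is Noetherian, it is enough to consider a discrete valuation ring $R$ over $S$, with fraction field $K$. Given a datum $(Z_K,B_K)$ over $K$, let $Z\subset X_R$ be the scheme-theoretic closure of $Z_K$. It is flat and proper over $R$ with finite generic fiber, so it is finite over $R$. Put $B:=B_K\cap\cO(Z)$. Then $\cO(Z)/B$ is a finitely generated $R$-submodule of $\cO(Z_K)/B_K$ that spans it, so it is free of rank $d$. Hence $(Z,B)$ is a datum extending $(Z_K,B_K)$.
\end{proof}

\subsection{The representability theorem}\label{SS:main}

It remains to identify classes of pinching data with crimpings. We use the following theorem, which is due to Temkin and Tyomkin in this generality; see \cite[\S 1.2]{TT}. Their proof glues \'etale charts, building on Ferrand \cite{Ferrand} and Koll\'ar \cite[Theorem 38]{Kollar}.

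\begin{thm}[Existence of pinchings]\label{T:ferrand}
Let $Z\to X'$ be a closed immersion and $Z\to W$ a finite morphism of algebraic spaces. The pushout $Y=X'\cup_ZW$ exists in the category of algebraic spaces, and $X'\to Y$ and $W\to Y$ are affine. The square remains a pushout after \'etale base change on $Y$. If $X'$, $Z$ and $W$ are affine, then $Y=\Spec\bigl(\cO(X')\times_{\cO(Z)}\cO(W)\bigr)$.
\end{thm}

\begin{prop}\label{P:dictionary}
Sending $(Z,B)$ to $X_T\to X_T\cup_Z\Spec B$ defines a bijection, natural in $T$, from $P_X(T)$ to the set of isomorphism classes of families of crimpings of $X$ of corank $d$ over $T$.
\end{prop}

\begin{proof}
Put $W:=\Spec B$, which is finite over $T$ because $B$ is a direct summand of $\cO(Z)$, and regard $Q=\cO(Z)/B$ as a sheaf on $W$. Let $f:X_T\to Y$ and $j:W\to Y$ be affine $T$-morphisms that agree on $Z$. We first observe that they exhibit $Y$ as the pushout if and only if the natural sequence
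\begin{equation}\label{E:sequence}
0\to\cO_Y\to f_*\cO_{X_T}\to j_*Q\to 0
\end{equation}
is exact. Indeed, exactness says that the ring of each affine \'etale chart of $Y$ is the fiber product of the rings of its preimages in $X_T$ and $W$, over that of its preimage in $Z$. By Theorem~\ref{T:ferrand} this holds for the pushout. Conversely, if it holds, the same theorem shows that $X_T\cup_ZW\to Y$ is an isomorphism over each chart. The fiber product description also shows that $j$ is then a closed immersion, with $f^{-1}(W)=Z$.

Now let $Y$ be the pushout. The sequence \eqref{E:sequence} is unchanged when $(Z,B)$ is replaced by its minimal datum and $j$ by its restriction. It stays exact under base change on $T$, because $Q$ is $T$-flat. So $f$ depends only on $[Z,B]$, and its formation commutes with base change.

By \eqref{E:sequence}, $f$ is finite and surjective, and satisfies conditions (2) and (3) in the definition of a family of crimpings. In particular $Y$ is quasi-compact and separated \cite[Tag 05Z2]{Stacks}. We check that it is locally of finite presentation over $T$. By Proposition~\ref{P:space}, the class $[Z,B]$ is defined over a finitely generated $\Lambda$-subalgebra of $R$, so we may assume that $R$ is Noetherian. The ring of an affine \'etale chart of $Y$ has a finite extension that is finitely generated over $R$, namely the ring of its preimage in $X_T$. It is therefore finitely generated, by the Artin--Tate lemma. So $f$ is a family of crimpings.

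Conversely, let $f:X_T\to Y$ be any family of crimpings of corank $d$. The annihilator of $f_*\cO_{X_T}/\cO_Y$ is an ideal of both $\cO_Y$ and $f_*\cO_{X_T}$. It cuts out $W\subset Y$ and $Z=f^{-1}(W)$, both finite over $T$. Then $(Z,\cO(W))$ is a minimal datum for which \eqref{E:sequence} is exact, so $f$ is its pushout. If $f$ was obtained from a minimal datum $(Z,B)$, then $Q$ is a faithful $B$-module, so the annihilator of $j_*Q$ cuts out $\Spec B$ and we recover $(Z,B)$. The two constructions are thus inverse to each other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $X\to S$ be as in the theorem. A family of crimpings $f:X_T\to Y$ has no nontrivial automorphisms, since $f$ is scheme-theoretically dominant and $Y$, as the target of a finite surjection from $X_T$, is separated over $T$. Algebraic spaces satisfy \'etale descent, so $\crimp^d_S(X)$ is an \'etale sheaf. Its formation commutes with base change on $S$. The assertions are therefore \'etale local on $S$, and we may assume that $S$ is affine.

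By Noetherian approximation \cite[Tags 07SK, 0851, 08K1]{Stacks}, we have $X=X_0\times_{S_0}S$, where $S_0$ is Noetherian and affine, and $X_0\to S_0$ is separated, of finite type, and proper if $X\to S$ is proper. As $X\to S$ is flat, every family of crimpings of $X$ is flat. Proposition~\ref{P:dictionary} now gives
\[
\crimp^d_S(X)\cong P_{X_0}\times_{S_0}S
\]
on affine $S$-schemes, and hence on all $S$-schemes, because both sides are sheaves. The theorem follows from Proposition~\ref{P:space}.
\end{proof}

\begin{rem}
The construction gives slightly more. Suppose that $S$ is Noetherian and affine, and that every finite subset of $X$ lies in an affine open $U\subset X$. For such a $U$, the bijection \eqref{E:fiber} shows that $\pi$ is an \'etale monomorphism, hence an open immersion. It also shows that these open subschemes cover $P_X$ as $U$ varies. In particular, the space of crimpings of a quasi-projective scheme over a field is a scheme.
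\end{rem}

\end{document}
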